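\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering, totalwidth = 390pt, totalheight = 610pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\TAlg}{\textnormal{T-Alg}}
\newcommand{\TAlgs}{\textnormal{T-Alg}_{\mathrm s}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\f}[1]{\mathcal{#1}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\thg}{{\mathord{\text{--}}}}

\title{On flexible $2$-monads and semiflexible limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

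\begin{abstract}
We characterise the strongly flexible $2$-monads with rank on $\Cat$: they are those for which the objects of the free algebras are uniquely readable, well-founded terms in constructors of projective arity. For a class of $2$-monads containing all covariant clubs, we deduce that three conditions are equivalent: transport of structure along equivalences, flexibility in Kelly's sense, and the existence of a presentation with no equations between objects. By contrast, we exhibit a strongly flexible finitary $2$-monad with no such presentation. We also show that the semiflexible limits are generated by the pie limits and one further weight, and answer a question of Bourke and Garner by proving that the semiflexible algebras are the closure of the frees under semiflexible colimits.
\end{abstract}
\maketitle

\section{Introduction}
It is a working rule of category theory that a definition should impose no equations between objects. Monoidal categories obey the rule, and their structure can be carried along any equivalence of categories; strict monoidal categories break it, and theirs cannot. For first-order \emph{properties} of categories the rule is a theorem, due to Freyd~\cite{Fr} and Blanc~\cite{Bl}: a property is invariant under equivalence just when it can be expressed without equality of objects. For \emph{structure} on categories, the corresponding notion is that of a flexible $2$-monad, introduced by Kelly~\cite{K2,K3}. Algebra structure for a flexible $2$-monad transports along equivalences~\cite{KL}, and a $2$-monad on $\Cat$ is flexible whenever it has a presentation with no equations between objects; see~\cite{K3,KL,L3}. We shall call this last statement \emph{Kelly's principle}. It remains the standard way of recognising flexibility, as for instance in~\cite{Bo}.

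Kelly's principle gives only a sufficient condition. Flexibility is cofibrancy in a model structure~\cite{L3} and so passes to retracts, and there is no evident reason why a retract should inherit a good presentation. Bourke and Garner~\cite{BG} studied this gap. To the flexible and semiflexible algebras of~\cite{BKP} they added a smaller class, the pie algebras. They also distinguished Kelly's notion, in which a $2$-monad is regarded as a structured endofunctor, from \emph{strong} flexibility, in which it is regarded as a structured signature. The second is the one adapted to presentations, since the first tolerates a strictly commutative binary operation. They then proved that a strongly finitary $2$-monad has a presentation with no equations between objects, or is \emph{pie-presentable}, just when it is strongly pie. This does not say which $2$-monads are strongly flexible, nor whether the gap is inhabited. Nor does it reach structures such as finite limits, whose operations have non-discrete arities.

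Our first objective is to settle these matters for all $2$-monads with rank on $\Cat$. We show that such a $2$-monad is strongly flexible just when it has what we call a \emph{grammar}. Roughly, this says that each object of a free algebra is either a variable or is obtained, in exactly one way, by applying a constructor to simpler arguments. The arity of a constructor is allowed to be any retract of a free algebra. A grammar is unique when it exists, and the $2$-monad is pie-presentable just when the arities are free. Thus the arities measure exactly the failure of the converse of Kelly's principle for strong flexibility.

When the operations on objects depend only on objects, the arities are always free. In particular, the strongly flexible and the strongly pie $2$-monads of~\cite{BG} are the same. For covariant clubs we obtain an analogue for structure of the Freyd--Blanc theorem: transport along equivalences, flexibility in Kelly's original sense, and pie-presentability are all equivalent. For general finitary $2$-monads the arities need not be free, and a constructor may even be indexed by endomorphisms of one of its own values. We should stress that our general theorem concerns strong flexibility; Kelly's weaker notion is characterised here only for $2$-monads which, like those arising from clubs, are polynomial on objects.

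Our second objective concerns the gap on the other side of flexibility. The flexible limits are generated by products, inserters, equifiers and splittings of idempotents~\cite{BKPS}, and the first three of these generate the pie limits~\cite{PR}. The semiflexible limits are, by~\cite[Corollary~16]{BG}, exactly those which are always bilimits, but no generators for them were given there. Bourke and Garner also left open whether the semiflexible algebras are the closure of the frees under semiflexible colimits. We show that they are, and that a single new weight suffices to generate the semiflexible limits from the pie ones.

Let us mention some related work. Theorems asserting that cofibrant \emph{algebras} are freely generated were proved by M\'etayer~\cite{Me} for strict $\omega$-categories and by Markakis~\cite{Ma} for generalised signatures. Almeida~\cite[Section~4.3]{Al} shows that a contextual category with a well-founded basis of display maps is cellular; this is close in spirit to part~(b) of our Theorem~\ref{thm:main}, and uses the small object argument in a similar way. Our trees adapt the usual construction of free monads. The particular difficulty with retracts of $2$-monads is that an idempotent may collapse an operation to a variable, and may discard or replace its arguments.

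The paper is arranged as follows. Section~\ref{sec:grammars} defines grammars and proves the main theorem. Section~\ref{sec:examples} gives examples, including the counterexample to the converse of Kelly's principle. In Section~\ref{sec:char} we show that every flexible algebra for a strongly flexible $2$-monad is pie, and identify the strongly pie finitary $2$-monads. Section~\ref{sec:closure}, which is independent of the others, treats semiflexibility. Section~\ref{sec:clubs} applies the main theorem to strongly finitary $2$-monads and to clubs.

\section{Grammars for a $2$-monad}\label{sec:grammars}
We begin by fixing notation. Let $\kappa$ be a regular cardinal, $\f A$ a set of representatives for the $\kappa$-presentable categories, and $\Mnd_\kappa$ the locally presentable $2$-category of $2$-monads on $\Cat$ which preserve $\kappa$-filtered colimits. Except in Section~\ref{sec:closure}, $T$ will be an object of $\Mnd_\kappa$. Algebras, algebra morphisms and monad morphisms are strict unless we say otherwise.

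We write $FX$ for the free algebra on $X$ and $\Alg(B,C)$ for the set of algebra morphisms from $B$ to $C$, and we suppress the forgetful functor. A functor $k \colon X \to B$ into an algebra extends to an algebra morphism $\hat k \colon FX \to B$, and for an object $t$ of $TX$ we put $t[k] = \hat k(t)$. The objects $\eta x$ of $TX$ are its \emph{variables}. An \emph{operation} $g$ of $T$ consists of an arity $A_g \in \f A$ and an object, also written $g$, of $TA_g$. A \emph{full subalgebra} of $B$ is a full subcategory $N$ which contains $g[u]$ for each operation $g$ and each $u \colon A_g \to N$. Since $T$ has rank $\kappa$, such an $N$ is indeed a subalgebra.

The following fact about a fully faithful functor $m \colon C \to D$ will be used constantly.
\begin{enumerate}
\item[$(\ast)$] To lift a functor $X \to D$ through $m$ is the same as to lift its action on objects; and natural transformations lift uniquely once their domain and codomain have been lifted.
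\end{enumerate}
It implies that a monad morphism with fully faithful components is representably fully faithful in $\Mnd_\kappa$. As in~\cite{BG}, a map in a $2$-category is \emph{objective} if it is orthogonal, in the enriched sense, to the representably fully faithful maps. Objective maps are preserved by left $2$-adjoints and are stable under pushout and transfinite composition; in $\Cat$ they are the functors bijective on objects.

A monad morphism is a \emph{pointwise surjective equivalence} if its components are fully faithful and surjective on objects. It suffices to check either condition on $\f A$. We call $T$ \emph{strongly flexible} if every pointwise surjective equivalence $R \to T$ in $\Mnd_\kappa$ has a section. Finitary $2$-monads are $2$-monadic over the $2$-category $\Cat^{\f A}$ of signatures~\cite{L1}, and for them this condition says, by~\cite[Theorem~20]{BG}, that $T$ is flexible as an algebra. Corollary~\ref{cor:sf} will show that it agrees with the usage of~\cite{BG} for strongly finitary $2$-monads.

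We next recall presentations, following~\cite{KP,L3}. For $A \in \f A$, let $K(A,\thg) \colon \Cat \to \Mnd_\kappa$ be the left $2$-adjoint of $T \mapsto TA$. Consider the three functors
\[
0 \to 1, \qquad \{\bullet \quad \bullet\} \to \{\bullet \to \bullet\}, \qquad \{\bullet \rightrightarrows \bullet\} \to \{\bullet \to \bullet\}.
\]
Pushing out along their images under $K(A,\thg)$ has the respective effects of adjoining an operation $C^A \to C$, adjoining a natural transformation between derived operations, and imposing an equation between derived transformations. We call $T$ \emph{pie-presentable} if it is obtained from the identity monad by a transfinite composite of such pushouts. The operations adjoined at steps of the first kind form the family of \emph{basic operations} of the presentation.

We come now to the main definition. Call an algebra \emph{projective} if it is a retract of a free one. A \emph{constructor} $f$ consists of a projective algebra $P_f$, its \emph{arity}, and an object $f \in P_f$. Given a small family $\Phi$ of constructors, we have for each algebra $B$ a function
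\begin{equation}\label{eq:read}
\sum_{f \in \Phi} \Alg(P_f, B) \longrightarrow \ob B, \qquad (f,w) \longmapsto w(f).
\end{equation}
The objects in its image are called \emph{composite}; they are preserved by algebra morphisms. The remaining objects are called \emph{atoms}, and form a set $\At B$. We put $V_f = \At P_f$, and think of $w(f)$ as a term whose immediate subterms are the objects $w(a)$ with $a \in V_f$. Accordingly we write $w(a) \prec w(f)$ for all such $f$, $w$ and $a$. The algebra $B$ is \emph{readable} if~\eqref{eq:read} is injective and $\prec$ is well-founded on $\ob B$. We say that $\Phi$ is a \emph{grammar} for $T$ if:
\begin{enumerate}
\item[(G1)] each $FX$ is readable, and $\eta$ induces a bijection $\ob X \cong \At FX$;
\item[(G2)] for each $f \in \Phi$, no proper full subalgebra of $P_f$ contains $V_f$.
\end{enumerate}

\begin{Theorem}\label{thm:main}
Let $T$ be a $2$-monad of rank $\kappa$ on $\Cat$.
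\begin{enumerate}[(a)]
\item $T$ is strongly flexible if and only if it has a grammar, and the grammar is then unique up to isomorphism.
\item $T$ is pie-presentable if and only if it has a grammar whose arities are free algebras on $\kappa$-presentable categories.
\end{enumerate}
\end{Theorem}

The proof occupies the rest of the section. We first draw some consequences from the definition.

\begin{Lemma}\label{lem:basic}
Up to isomorphism, there is at most one family of constructors for which~\eqref{eq:read} is a bijection onto the non-variables whenever $B = FX$. Moreover, if $\Phi$ is a grammar, then:
\begin{enumerate}[(i)]
\item every projective algebra is readable;
\item each $P_f$ is a retract of $FA$ for some $A \in \f A$;
\item no proper full subalgebra of a readable algebra contains all of its atoms.
\end{enumerate}
\end{Lemma}
\begin{proof}
Injectivity of~\eqref{eq:read} and well-foundedness of $\prec$ both pass to subalgebras, which gives~(i). Let $\Phi$ and $\Psi$ be two families as in the first claim. An object of a retract of $FX$ is composite, for either family, just when its image in $FX$ is not a variable. So for $f \in \Phi$ we have $f = w(g)$ with $g \in \Psi$, and $g = w'(f')$ with $f' \in \Phi$. From $f = ww'(f')$ we get $f' = f$ and $ww' = 1$, and then from $g = w'w(g)$ we get $w'w = 1$. By symmetry, $f \mapsto g$ is a bijection $\Phi \cong \Psi$.

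For (ii), let $\pi \colon P_f \to FX$ be a split monomorphism. As $T$ has rank $\kappa$, we have $\pi(f) = Fm(t)$ for some $m \colon A \to X$ with $A \in \f A$. The object $t$ is not a variable, so $t = w(f')$ for some $f'$ and $w$. Readability of $FX$ gives $f' = f$ and $Fm \circ w = \pi$, so that $w \colon P_f \to FA$ is a split monomorphism.

For (iii), let $N$ be a full subalgebra containing the atoms, and argue by induction on $\prec$. If $w(a) \in N$ for all $a \in V_f$, then $w^{-1}(N) = P_f$ by (G2), and so $w(f) \in N$.
\end{proof}

Our main tool is a construction of trees. Fix a small family $\Sigma$ of operations of $T$. Given an algebra $B$ and a set $Y$ with a function $Y \to \ob B$, we define inductively a set of \emph{trees}, each lying over an object of $B$:
\begin{itemize}
\item each $y \in Y$ is a tree, called a \emph{leaf}, lying over its image in $B$;
\item if $g \in \Sigma$, if $u \colon A_g \to B$ is a functor, and if $s_a$ is a tree over $u(a)$ for each $a \in A_g$, then $(g,u,(s_a))$ is a tree lying over $g[u]$.
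\end{itemize}
Each tree has subtrees, leaves and an ordinal height in the usual way. Taking morphisms from $B$, we obtain a small category $B\tr Y$ of trees with a fully faithful functor $r \colon B\tr Y \to B$. By $(\ast)$, the data $(u,(s_a))$ amount to a functor $v \colon A_g \to B\tr Y$, and we write the corresponding tree as $\tr{g,v}$.

Given an algebra morphism $w \colon B \to C$ and a function $\lambda \colon Y \to \ob C\tr Z$ lying over it, we define a functor $w_\lambda \colon B\tr Y \to C\tr Z$ over $w$ by the recursion
\[
w_\lambda(y) = \lambda(y), \qquad w_\lambda\tr{g,v} = \tr{g, w_\lambda v}.
\]
Induction on trees shows that these functors compose according to the rule
\begin{equation}\label{eq:graft}
c_\mu \circ w_\lambda = (cw)_{\nu}, \qquad \text{where } \nu(y) = c_\mu(\lambda y).
\end{equation}

Now put $SX = (FX)\tr{\ob X}$, and let $\eta \colon X \to SX$ be the lifting of the unit of $T$ which sends $x$ to the leaf $x$. For a functor $k \colon X \to B\tr Y$, define $k^\sharp = (\widehat{rk})_{\ob k} \colon SX \to B\tr Y$. We have $k^\sharp \eta = k$ and $\eta^\sharp = 1$, and by~\eqref{eq:graft} also $k^\sharp l^\sharp = (k^\sharp l)^\sharp$ for $l \colon X' \to SX$. These equations make $S$ a monad and each $B\tr Y$ an $S$-algebra, with $s[k] = k^\sharp(s)$. The equation $r k^\sharp = \widehat{rk} \circ r$ makes $r \colon S \to T$ a monad morphism, and makes $r \colon B\tr Y \to B$ an $S$-algebra morphism into the restriction of $B$ along it. By $(\ast)$, the action of $T$ on $2$-cells lifts uniquely to $S$, so that $S$ is a $2$-monad and $r$ is $2$-natural. We call $S$ the \emph{tree monad} of $\Sigma$. Each $g \in \Sigma$ lifts to the operation $\bar g = \tr{g,\eta}$ of $S$, which satisfies $\bar g[v] = \tr{g,v}$.

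\begin{Lemma}\label{lem:trees}
The tree monad $S$ has rank $\kappa$, and is pie-presentable with basic operations $(\bar g)_{g \in \Sigma}$. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is pie-presentable with basic operations $\Sigma$;
\item the induced morphism $\sum_{g \in \Sigma} K(A_g,1) \to T$ is objective;
\item $r \colon S \to T$ is invertible.
\end{enumerate}
\end{Lemma}
\begin{proof}
We begin with an observation. Suppose that $c \colon C \to SX$ is fully faithful, and that there is a bijection
\begin{equation}\label{eq:decomp}
\ob C \;\cong\; \ob X + \textstyle\sum_{g \in \Sigma} \ob (C^{A_g})
\end{equation}
under which $c$ acts by $x \mapsto x$ and $(g,v) \mapsto \tr{g,cv}$. Then $c$ is invertible. Indeed, the preimages of $\tr{g,v}$ correspond to liftings of $v$, and so by $(\ast)$ to families of preimages of the $v(a)$; hence by induction each tree has exactly one preimage.

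Let $X = \operatorname{colim} X_i$ be a $\kappa$-filtered colimit, and put $C = \operatorname{colim} SX_i$. The comparison $C \to SX$ is fully faithful, since both sides map fully faithfully to $TX$. We have~\eqref{eq:decomp} because each $A_g$ is $\kappa$-presentable. So $S$ has rank $\kappa$.

The implication (i) $\Rightarrow$ (ii) holds because steps of the first kind may all be moved to the start of a presentation, whilst those of the other two kinds are objective. Given (ii), orthogonality provides a monad morphism $j \colon T \to S$ with $rj = 1$ and $jg = \bar g$. Then $jr$ lies over the identity of $T$, fixes the leaves, and satisfies $jr\tr{g,v} = \tr{g,jrv}$. By induction and $(\ast)$ we have $jr = 1$, which gives~(iii).

Now use the small object argument to factorise the morphism $\sum_g K(A_g,1) \to S$ induced by the $\bar g$ as a transfinite composite of steps of the second and third kinds, followed by a morphism $m \colon R \to S$ with the corresponding right lifting property. This property says that the components of $m$ are full and faithful. The $2$-monad $R$ is pie-presentable, with basic operations sent by $m$ to the $\bar g$. Applying (i) $\Rightarrow$ (iii) to $R$ gives~\eqref{eq:decomp} for $C = RX$, so that $m$ is invertible. Thus $S$ is pie-presentable, and (iii) $\Rightarrow$ (i) follows.
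\end{proof}

\begin{Corollary}\label{cor:retract}
Let $S$ be the tree monad of the family of all operations of $T$. Then $T$ is strongly flexible if and only if $r \colon S \to T$ has a section, if and only if $T$ is a retract of a pie-presentable $2$-monad.
\end{Corollary}
\begin{proof}
Since $r\bar g = g$, the morphism $r$ is a pointwise surjective equivalence; with Lemma~\ref{lem:trees}, this gives the two forward implications. A morphism out of a pie-presentable $2$-monad lifts through any pointwise surjective equivalence: lift the basic operations arbitrarily and use Lemma~\ref{lem:trees}(ii). This lifting property passes to retracts, and implies strong flexibility.
\end{proof}

In the next two propositions, trees are formed using all the operations of $T$.

\begin{Proposition}\label{prop:nec}
If $r \colon S \to T$ has a section $i$, then $T$ has a grammar.
\end{Proposition}
\begin{proof}
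Since $i\eta = \eta$, the unit of $T$ is injective on objects, and $t \in TX$ is a variable just when $it$ is a leaf. Since $i(t[k]) = (it)[ik]$, if $t$ is not a variable then neither is $t[k]$, for any $k \colon X \to TX'$.

To each tree $s \in SX$ for which $rs$ is not a variable, we assign a \emph{head} $h(s) = (g,u)$, consisting of a non-variable operation $g$ and a functor $u \colon A_g \to TX$. Such a tree has the form $\tr{g,v}$. If $g$ is not a variable, we put $h(s) = (g,rv)$. If $g = \eta a$, then $rs = r(va)$, and we recursively put $h(s) = h(va)$. By induction, $h(s) = (g,u)$ implies that $u = rv$ for some subtree $\tr{g,v}$ of $s$, that $rs = g[u]$, and that $h(s[k]) = (g, \widehat{rk} \circ u)$ for each $k \colon X \to SX'$. So on defining $\alpha(t) = h(it)$ for each non-variable $t \in TX$, we have
\begin{equation}\label{eq:alpha}
\alpha(t) = (g,u) \quad \Longrightarrow \quad t = g[u] \ \text{ and } \ \alpha(t[k]) = (g, \hat k u)
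\end{equation}
for all $k \colon X \to TX'$.

Let $\Phi$ be the set of non-variable operations $g$ for which $\alpha(g)$ has the form $(g,\epsilon_g)$. If $\alpha(t) = (g,u)$, then $t = g[u]$, and on computing $\alpha(g[u])$ from $\alpha(g)$ by~\eqref{eq:alpha}, we find that $g \in \Phi$ and $\hat u \epsilon_g = u$. Conversely, if $g \in \Phi$ and $\hat u \epsilon_g = u$, then $\alpha(g[u]) = (g,u)$. Thus every non-variable of $TX$ is uniquely of the form $g[u]$ with $g \in \Phi$ and $\hat u \epsilon_g = u$.

Taking $t = g$ shows that $\hat\epsilon_g$ is an idempotent of $FA_g$ which fixes $g$. Let $P_g \subseteq FA_g$ be its image and $\sigma \colon FA_g \to P_g$ its corestriction, so that $(P_g,g)$ is a constructor. The formula $u = w\sigma\eta$ gives a bijection between morphisms $w \colon P_g \to FX$ and functors $u$ with $\hat u \epsilon_g = u$, under which $w(g) = g[u]$. Hence for $B = FX$ the function~\eqref{eq:read} is a bijection onto the non-variables.

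It remains to prove (G2) and well-foundedness. Fix $g \in \Phi$, and let $L \subseteq \ob A_g$ be the set of leaves of the tree $ig$. We claim that $V_g = \eta L$. A substitution which fixes a tree fixes all of its subtrees. Since $(ig)[i\epsilon_g] = ig$, we therefore have $i\epsilon_g(x) = x$, and so $\epsilon_g(x) = \eta x$, for each $x \in L$. Thus $\eta L$ is contained in $P_g$, and its elements are atoms there because they are atoms in $FA_g$.

Let $N$ be any full subalgebra of $P_g$ containing $\eta L$. By induction, $\sigma(rs) \in N$ for each subtree $s$ of $ig$. But $\epsilon_g = rv$ for some subtree $\tr{g,v}$ of $ig$, so $\sigma\epsilon_g$ takes values in $N$. Hence so does its extension $\sigma\hat\epsilon_g = \sigma$, and we conclude that $N = P_g$. Now a non-variable operation, being composite, takes only composite values. So $\eta L$ together with the composite objects spans a full subalgebra of $P_g$, which must be all of $P_g$. This proves the claim, and with it (G2).

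Finally, let $w \colon P_g \to FX$ and $u = w\sigma\eta$. The tree $i(wg) = (ig)[iu]$ has $i(ux) = i(w\eta x)$ as a proper subtree for each $x \in L$. So $b \prec c$ implies that $ib$ has smaller height than $ic$, and $\prec$ is well-founded.
\end{proof}

\begin{Proposition}\label{prop:suff}
If $T$ has a grammar $\Phi$, then $r \colon S \to T$ has a section.
\end{Proposition}
\begin{proof}
We first choose a tree over each constructor $f$. By Lemma~\ref{lem:basic}(ii), there are morphisms $\pi_f \colon P_f \to FA_f$ and $\sigma_f \colon FA_f \to P_f$ with $\sigma_f\pi_f = 1$ and $A_f \in \f A$. Let $t_f$ be the operation $\pi_f(f)$. The objects in the image of $r \colon P_f\tr{V_f} \to P_f$ span a full subalgebra containing $V_f$, so by (G2) this functor is surjective on objects. We may therefore lift $\sigma_f\eta$ to a functor $v_f \colon A_f \to P_f\tr{V_f}$, taking $v_f(x)$ to be a leaf whenever $\sigma_f\eta x$ is an atom. The tree
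\[
\tau_f = \tr{t_f,v_f}
\]
lies over $\sigma_f\pi_f(f) = f$. For later use, note that if $a \in V_f$ then $\pi_f(a)$ is an atom, and so a variable. Hence the leaf $a$ is an immediate subtree of $\tau_f$.

For each readable algebra $B$ we now define a section $j_B$ of $r \colon B\tr{\At B} \to B$. By $(\ast)$ it suffices to do so on objects, and we use recursion on $\prec$. An atom is sent to the corresponding leaf, whilst
\[
j_B(wf) = w_\lambda(\tau_f), \qquad \text{where } \lambda(a) = j_B(wa) \text{ for } a \in V_f.
\]
This is unambiguous since~\eqref{eq:read} is injective.

Let $c \colon B \to C$ be a morphism of readable algebras, and let $\mu$ be the restriction of $j_C c$ to $\At B$. We claim that $j_C c = c_\mu j_B$. Both functors lie over $c$, so it suffices to compare them on objects, and they agree on atoms. By~\eqref{eq:graft} we have $c_\mu j_B(wf) = (cw)_\nu(\tau_f)$, where $\nu(a) = c_\mu j_B(wa)$. By induction $\nu(a) = j_C(cwa)$, so this tree is $j_C(cwf)$, as required.

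Identify $\At FX$ with $\ob X$, and put $i_X = j_{FX} \colon TX \to SX$. Then $ri = 1$ and $i\eta = \eta$. Applying the claim to $c = \hat k$ gives
\begin{equation}\label{eq:j}
j_C \circ \hat k = (j_C k)^\sharp \circ i_X
\end{equation}
for each readable $C$ and each $k \colon X \to C$. For free $C$, this says that $i$ is a morphism of monads; and $i$ is $2$-natural by $(\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Corollary~\ref{cor:retract}, the two preceding propositions and Lemma~\ref{lem:basic}.

For (b), suppose that $T$ is pie-presentable with basic operations $\Sigma$. By Lemma~\ref{lem:trees} it is the tree monad of $\Sigma$. With respect to the constructors $(FA_g,g)$, the atoms of $FX$ are the leaves and $\prec$ is the relation of being an immediate subtree, so (G1) holds. Condition (G2) holds because a full subalgebra of $FA_g$ containing the variables contains each $t = t[\eta]$.

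Conversely, given a grammar with constructors $(FA_g,g)$, let $S$ be the tree monad of the operations $g$. Under $r \colon SX \to TX$, each variable has exactly one preimage, and the preimages of $g[u]$ correspond to liftings of $u$. By $(\ast)$ and induction on $\prec$, every object has exactly one preimage. So $r$ is invertible, and $T$ is pie-presentable by Lemma~\ref{lem:trees}.
\end{proof}

\section{Examples of grammars}\label{sec:examples}

\subsection{Categories with structure}
The grammar of a pie-presentable $2$-monad consists of its basic operations. For monoidal categories these are the tensor and the unit. For categories with chosen terminal object, binary products and equalisers they are the three limit operations, the last having as arity the free algebra on a parallel pair.

If $T$ has a grammar, then no substitution can turn a non-variable into a variable. This excludes strict unit laws, and also normalisations such as the requirement that a chosen pullback along an identity be trivial.

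To see the role of (G2), consider the $2$-monad $TX = X + X$ for categories with a strictly idempotent endofunctor $E$. The non-variables of $TX$ are the objects fixed by $E$. So (G1) holds for a single constructor, whose arity is the terminal algebra. This arity has no atoms, and the empty subalgebra violates (G2). By Lemma~\ref{lem:basic} there is no other candidate for a grammar, so $T$ is not strongly flexible.

\subsection{A constructor whose arity is not free}
\begin{Proposition}\label{prop:counter}
There is a strongly flexible finitary $2$-monad on $\Cat$ which is not pie-presentable, at any rank.
\end{Proposition}
\begin{proof}
Regard $\mathbb N$ as a one-object category, so that the objects of $C^{\mathbb N}$ are the endomorphisms in $C$. Let $R$ be the pie-presentable finitary $2$-monad whose algebras are categories $C$ equipped with:
\begin{itemize}
\item an object $o$ and a functor $g \colon C^{\mathbb N} \to C$;
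\item morphisms $\rho(v) \colon o \to o$, natural in $v \in C^{\mathbb N}$, such that $\rho(\rho(v)) = \rho(v)$ and $\rho(1_o) = 1_o$;
\item an isomorphism $\theta \colon g(1_o) \to o$.
\end{itemize}
Naturality of $\rho$ means that $\rho(v) = \rho(v')$ whenever there is a morphism $v \to v'$ in $C^{\mathbb N}$. We may thus view $\rho$ as an endofunctor of $C^{\mathbb N}$ sending every morphism to an identity. Let $p \colon R \to T$ be the quotient in $\Mnd_\omega$ which imposes the equations
\[
g \circ \rho = g, \qquad g(1_o) = o, \qquad \theta = 1_o.
\]

In any $R$-algebra, put $o' = g(1_o)$, $\rho'(v) = \theta^{-1}\rho(v)\theta$ and $g' = g \circ \rho$. Now $\theta$ is a morphism $\rho'(v) \to \rho(v)$ of $C^{\mathbb N}$, and also a morphism $1_{o'} \to 1_o$. Hence $\rho(\rho'(v)) = \rho(v)$ and $\rho(1_{o'}) = 1_o$. It follows that
\[
\rho'(\rho'(v)) = \rho'(v), \qquad \rho'(1_{o'}) = 1_{o'}, \qquad g' \circ \rho' = g', \qquad g'(1_{o'}) = o'.
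\]
So these derived data define a monad morphism $i \colon T \to R$. In a $T$-algebra they coincide with the original data, so that $pi = 1$. Thus $T$ is strongly flexible by Corollary~\ref{cor:retract}.

We now compute its grammar. Let $P$ be the retract of $F\mathbb N$ determined by the idempotent $\rho$; morphisms $P \to C$ correspond to endomorphisms $w$ of $o$ with $\rho(w) = w$. Since $p$ is surjective on objects, each non-variable of $TX$ is $o$ or some $g(v)$, and so is $g(w)$ for such a $w$. For any such $w$ we have
\[
i(g(w)) = g(\rho(iw)) = g(\theta \circ iw \circ \theta^{-1})
\]
in $RX$, using $\rho'(iw) = iw$. As $g$ is a basic operation of $R$, this object is not a variable, and it determines $iw$ and hence $w$. By Lemma~\ref{lem:basic}, the grammar of $T$ consists of the single constructor $(P,g)$.

The idempotent sends the only variable of $F\mathbb N$ to $o$, so $P$ has no atoms. If $P$ were free, then by (G1) it would be the initial algebra $F0$. But a non-trivial abelian group $C$, seen as a one-object category, is a $T$-algebra with $\rho(v) = v$ and $g$ constant, and it admits more than one morphism from $P$. So $P$ is not free, and the result follows from Theorem~\ref{thm:main}.
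\end{proof}

Note that the only constructor of this $2$-monad is indexed by endomorphisms of one of its own values. Thus, although the terms generated by a grammar are well-founded, its constructors cannot always be introduced in stages with each arity described in terms of earlier ones.

\section{Characterisation theorems for algebras and monads}\label{sec:char}
We now use grammars to compare flexibility with the pie condition. Recall from~\cite{BKP} that the inclusion $\TAlgs \to \TAlg$ of strict morphisms into pseudomorphisms has a left adjoint $Q$, with unit $q_B \colon B \rightsquigarrow QB$ and counit $p_B \colon QB \to B$. An algebra $B$ is \emph{semiflexible} if $p_B$ is an equivalence in $\TAlgs$, \emph{flexible} if $p_B$ has a section there, and \emph{pie} if $B$ admits a strict coalgebra structure for the comonad $Q$.

We need three facts from~\cite{BG}, valid for any $2$-monad with rank on a complete and cocomplete $2$-category. An algebra $B$ is flexible just when every algebra morphism into $B$ whose underlying map is a surjective equivalence has a section (by Theorem~20 there). The morphism $FB \to QB$ induced by $q_B$ is objective (Lemma~4). Finally, every objective quotient of a free algebra is pie (Proposition~27).

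\subsection{Algebras}
\begin{Theorem}\label{thm:alg}
If $T$ is strongly flexible, then the following are equivalent for a $T$-algebra $B$:
\begin{enumerate}[(i)]
\item $B$ is flexible;
\item $B$ is readable with respect to the grammar of $T$;
\item the morphism $F(\At B) \to B$ is objective, where $\At B$ is regarded as a discrete category;
\item $B$ is pie.
\end{enumerate}
\end{Theorem}
\begin{proof}
We have (iii) $\Rightarrow$ (iv) $\Rightarrow$ (i) by what was just recalled. For the other implications we keep the notation of Proposition~\ref{prop:suff}.

Assume (i). Restricting along $i$ makes $B\tr{\ob B}$ a $T$-algebra and $r \colon B\tr{\ob B} \to B$ a $T$-algebra morphism. Its underlying functor is a surjective equivalence, so it has a section $c$. Given $w \colon P_f \to B$, put $k = cw\sigma_f\eta$. Then $c(wf) = t_f[k] = k^\sharp(it_f)$. By definition $it_f = (\pi_f)_\lambda(\tau_f)$, where $\lambda(a)$ is the leaf corresponding to the variable $\pi_f(a)$. So~\eqref{eq:graft} gives
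\[
c(wf) = w_\nu(\tau_f) = \tr{t_f, w_\nu v_f}, \qquad \text{where } \nu(a) = c(wa).
\]
From this tree we recover $t_f$, and hence $f$, since $FA_f$ is readable. We also recover $rw_\nu v_f = w\sigma_f\eta$, and hence $w$. Moreover, each $c(wa)$ with $a \in V_f$ is an immediate subtree of it. Thus $B$ is readable.

Assume (ii), and put $Y = \At B$. Let $m \colon C \to D$ and $d \colon B \to D$ be algebra morphisms with $m$ fully faithful, and let $e_0 \colon Y \to \ob C$ lift the restriction of $d$ to $Y$. Define a functor $e \colon B\tr Y \to C$ with $me = dr$ by the recursion $e(y) = e_0(y)$ and $e\tr{g,v} = g[ev]$. Induction on trees gives $ek^\sharp = \widehat{ek} \circ r$ for each $k \colon X \to B\tr Y$. Combining this with~\eqref{eq:j}, we get $ej_B \circ \hat l = \widehat{ej_Bl}$ for each $l \colon X \to B$. So $ej_B$ is an algebra morphism which lifts $d$ and extends $e_0$.

Since $m$ is faithful, the equaliser of two such liftings is a full subalgebra containing $Y$; so the lifting is unique by Lemma~\ref{lem:basic}(iii). This is the one-dimensional orthogonality required for (iii). The two-dimensional part follows on applying it to the cotensor of $m$ by the arrow category.
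\end{proof}

For example, a category with chosen terminal object, binary products and equalisers is flexible, and equally is pie, just when distinct diagrams have distinct chosen limits and the relation ``$b$ is a vertex of a diagram with chosen limit $c$'' is well-founded.

\subsection{Monads}
Call a finitary $2$-monad \emph{strongly pie} if it is pie as an algebra over the $2$-category $\Cat^{\f A}$ of signatures. The following result extends~\cite[Theorem~34]{BG} to arbitrary finitely presentable arities, and shows that the $2$-monad of Proposition~\ref{prop:counter} is not strongly pie. It may be compared with~\cite[Theorem~6.12]{LS}, which treats weights.

\begin{Theorem}
A finitary $2$-monad on $\Cat$ is strongly pie if and only if it is pie-presentable.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:trees}, a pie-presentable $2$-monad is an objective quotient of a free one, and so is strongly pie.

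For the converse, let $Q$ denote the comonad on $\Mnd_\omega$. For any $T$, the $2$-monad $QT$ is an objective quotient of the free $2$-monad on the signature of $T$, and hence of the free $2$-monad on the discrete signature of its operations. By Lemma~\ref{lem:trees}, $QT$ is pie-presentable, with one basic operation $qg$ for each operation $g$ of $T$. The same applies with $QT$ in place of $T$.

Let $a \colon T \to QT$ be a coalgebra structure, and let $\Sigma$ be the set of operations $g$ with $ag = qg$. If $t \in TX$ is not a variable, then neither is $at$, so $at = (qg)[v]$ for some $g$ and $v$. The comultiplication is $\Delta = Qq$, so by naturality of $q$, coassociativity reads
\[
(q(qg))[\Delta \circ v] = (q(ag))[Qa \circ v].
\]
Readability in $QQT$ gives $qg = ag$. Thus $t = g[pv]$ with $g \in \Sigma$. On the other hand, for any $g \in \Sigma$ and $u \colon A_g \to TX$ we have $a(g[u]) = (qg)[au]$. So $g[u]$ is not a variable, it determines $g$ and $u$, and each $a(ux)$ has smaller height than $a(g[u])$. The unit of $T$ is injective on objects since that of $QT$ is. Hence the constructors $(FA_g,g)$ with $g \in \Sigma$ form a grammar, and Theorem~\ref{thm:main}(b) applies.
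\end{proof}

\section{Closure properties of the semiflexibles}\label{sec:closure}
In this section, $T$ is a $2$-monad with rank on any complete and cocomplete $2$-category.

The \emph{identifier} of a $2$-cell $\alpha \colon f \Rightarrow g \colon X \to Y$ is the universal map $k$ into $X$ for which $\alpha k$ is an identity. In $\Cat$, it is the inclusion of the full subcategory of those objects at which $\alpha$ is an identity. By a \emph{splitting} for $\alpha$ we mean a map $e \colon X \to X$ such that $\alpha e$ is an identity, together with an invertible $2$-cell $\theta \colon e \Rightarrow 1_X$.

Let $\f D$ be the finitely presented $2$-category generated by a $2$-cell with a splitting, and let $\Omega \in [\f D,\Cat]$ be the coidentifier of $\f D(\alpha,\thg)$. The limit of a diagram $D$ weighted by $\Omega$ is the identifier of $D\alpha$. We call $\Omega$-weighted limits \emph{split identifiers}, and $\Omega$-weighted colimits \emph{split coidentifiers}.

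\begin{Lemma}\label{lem:omega}
The weight $\Omega$ is semiflexible.
\end{Lemma}
\begin{proof}
In any $2$-category, let $c \colon X \to Z$ be the coidentifier of a $2$-cell $\alpha$, and suppose that $e\alpha$ is an identity and $\theta \colon e \cong 1_X$. Then $e = kc$ for some $k$, so that $kc \cong 1$. Precomposition with $c$ is fully faithful, so $c\theta \colon ckc \cong c$ yields $ck \cong 1$. Thus $c$ is an equivalence. In particular, $\Omega$ is equivalent in $[\f D,\Cat]$ to a representable, and so is semiflexible.
\end{proof}

\begin{Theorem}\label{thm:semi}
The following classes of $T$-algebras coincide:
\begin{enumerate}
\item the semiflexible algebras;
\item the closure of the frees in $\TAlgs$ under pie colimits and split coidentifiers;
\item the closure of the frees in $\TAlgs$ under semiflexible colimits.
\end{enumerate}
\end{Theorem}
\begin{proof}
We have (2) $\subseteq$ (3) by Lemma~\ref{lem:omega}, and (3) $\subseteq$ (1) by~\cite[Proposition~23]{BG}.

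Let $B$ be any algebra. The structure $2$-cell of the pseudomorphism $q_B$ lies between two maps $TB \to QB$, and so transposes to a $2$-cell $\alpha$ between two algebra morphisms $FTB \to QB$. Under the isomorphism $\TAlgs(QB,C) \cong \TAlg(B,C)$, a morphism $h$ corresponds to $hq_B$, whose structure $2$-cell is the transpose of $h\alpha$. Thus $h\alpha$ is an identity just when $hq_B$ is strict. The strict morphisms form the full subcategory $\TAlgs(B,C)$ of $\TAlg(B,C)$, and its inclusion corresponds to precomposition with $p_B$. Therefore $p_B$ is the coidentifier of $\alpha$.

Now suppose that $B$ is semiflexible, and choose $a \colon B \to QB$ in $\TAlgs$ with $ap_B \cong 1$. Then $e = ap_B$ is isomorphic to the identity and $e\alpha$ is an identity. So $B$ is a split coidentifier of a diagram with vertices $FTB$ and $QB$. The first of these is free, and the second is a pie colimit of frees by~\cite{L2}. Hence (1) $\subseteq$ (2).
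\end{proof}

The equality of (1) and (3) answers the question raised after~\cite[Proposition~26]{BG}. On taking the algebras to be weights, we obtain a counterpart of the generation theorem of~\cite{BKPS}.

\begin{Corollary}
A $2$-category admits all semiflexible limits if and only if it admits products, inserters, equifiers and split identifiers. A $2$-functor between such $2$-categories preserves semiflexible limits if and only if it preserves these four kinds.
\end{Corollary}
\begin{proof}
Limits of the four kinds are semiflexible. Conversely, view $[\f J,\Cat]$ as $2$-monadic over $[\ob \f J,\Cat]$. The free algebras are coproducts of tensors of representables, and so lie in the closure of the representables under pie colimits. By Theorem~\ref{thm:semi}, each semiflexible weight lies in the closure of the representables under colimits of the four kinds. By~\cite{AK}, it therefore belongs to the saturation of the corresponding weights, which is the assertion.
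\end{proof}

The new weight cannot be replaced by flexible ones. Indeed, let $W$ be the weight on the arrow category given by the functor from the free-living isomorphism to $1$. It is equivalent to a representable, and so semiflexible. It is not flexible, since every pie weight on the arrow category, and hence every retract of one, is a functor injective on objects~\cite{PR}.

\section{Strongly finitary $2$-monads and clubs}\label{sec:clubs}
We return to $2$-monads on $\Cat$, and show that the phenomenon of Proposition~\ref{prop:counter} cannot occur when operations on objects depend only on objects.

\begin{Theorem}\label{thm:discrete}
Suppose that $T \in \Mnd_\kappa$ preserves functors which are surjective on objects. Then $T$ is strongly flexible if and only if it is pie-presentable, and the basic operations may then be taken to have discrete arities.
\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show for each constructor $f$ of a grammar that the morphism $m \colon FV_f \to P_f$, induced by the inclusion of the discrete category $V_f$, is invertible. Note that $V_f$ has fewer than $\kappa$ elements, since by Lemma~\ref{lem:basic}(ii) it embeds in the variables of some $FA$ with $A \in \f A$.

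Let $N$ be the full subcategory of $P_f$ on the objects in the image of $m$. The corestriction $TV_f \to N$ is surjective on objects, and hence so is $TTV_f \to TN$. As $m$ is an algebra morphism, the action of $P_f$ therefore carries $TN$ into $N$. So $N$ is a full subalgebra containing $V_f$, and $N = P_f$ by (G2).

Thus $f = m(t)$ for some $t$. Since $f$ is not an atom, $t$ is not a variable, so $t = w(f')$ for some $w \colon P_{f'} \to FV_f$. Readability of $P_f$ gives $f' = f$ and $mw = 1$. For $a \in V_f$, the object $w(a)$ cannot be composite, since $mw(a) = a$ is not. So it is a variable, and necessarily $\eta a$. Hence $wm$ fixes the generators of $FV_f$, and $wm = 1$.
\end{proof}

\begin{Corollary}
Every retract of a free Lawvere theory is free.
\end{Corollary}
\begin{proof}
To a finitary monad $M$ on $\Set$ we may functorially associate the finitary $2$-monad $T$ for which $TX$ is the indiscrete category on $M(\ob X)$. This preserves functors surjective on objects. It has a grammar with arities free on finite discrete categories just when $M$ is free on a signature, since both conditions say that each $MX$ is the algebra of well-founded terms on $X$ in a fixed family of operations. Now apply Theorem~\ref{thm:main}(b), Corollary~\ref{cor:retract} and Theorem~\ref{thm:discrete}.
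\end{proof}

A $2$-monad on $\Cat$ is \emph{strongly finitary} if its underlying $2$-functor is the left Kan extension of its restriction to the finite discrete categories. Such $2$-monads are $2$-monadic over the product $\prod_{n \in \mathbb N} \Cat$, and it is with respect to this base that strong flexibility and the strong pie condition are defined in~\cite[Section~6]{BG}. We write $T_d$ for the monad $X \mapsto \ob TX$ on $\Set$.

\begin{Corollary}\label{cor:sf}
For a strongly finitary $2$-monad $T$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is strongly flexible in the sense of~\cite{BG};
\item $T$ is strongly flexible in the sense of Section~\ref{sec:grammars};
\item $T_d$ is free on a signature;
\item $T$ is strongly pie, or equivalently pie-presentable, in the sense of~\cite{BG}.
\end{enumerate}
\end{Corollary}
\begin{proof}
The equivalence of (iii) and the two forms of (iv) is~\cite[Theorem~34 and Proposition~36]{BG}, and (iv) clearly implies (i). Given (i), $T$ is a retract of the cofree coalgebra $QT$, which satisfies (iv). The inclusion of the strongly finitary $2$-monads into $\Mnd_\omega$ preserves colimits and free monads on signatures, so $QT$ is also pie-presentable in our sense, and (ii) follows from Corollary~\ref{cor:retract}. Finally, each object of $TX$ has the form $t[u]$ for an operation $t$ of finite discrete arity. So $T$ preserves functors surjective on objects, and Theorem~\ref{thm:discrete} gives (ii) $\Rightarrow$ (iii).
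\end{proof}

We finish with Kelly's original notion. The $2$-category $\Mnd_\kappa$ is $2$-monadic over that of endo-$2$-functors of rank $\kappa$, and $T$ is called \emph{flexible} if it is so as an algebra over this base. We write $p \colon T' \to T$ for the corresponding counit, which has fully faithful components. The $T'$-algebras and their morphisms are the pseudo-$T$-algebras and their strict morphisms, and restriction along $p$ is the inclusion of the strict algebras; see~\cite{K3,L3,L4}.

To express invariance under equivalence, consider adjoint equivalences $e \colon A \rightleftarrows B \colon d$ in $\Cat$ in which $A$ is a $T$-algebra. A morphism between two of these consists of an algebra morphism $h \colon A \to A'$ and a functor $k \colon B \to B'$ which commute strictly with the two adjoints, the unit and the counit. A \emph{transport} for $T$ assigns to each such adjoint equivalence a $T$-algebra structure on $B$, subject to two conditions. An identity equivalence is assigned the given structure of $A$; and for each morphism $(h,k)$, the functor $k$ is an algebra morphism for the assigned structures.

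We call $T$ \emph{polynomial on objects} if there are sets $n_j$ and a bijection $\ob TX \cong \sum_j (\ob X)^{n_j}$ natural in $X$. This holds for the $2$-monad of any covariant club~\cite{K1}, of any non-symmetric operad in $\Cat$, and of any symmetric operad in $\Cat$ whose symmetric groups act freely on objects.

\begin{Theorem}
If $T \in \Mnd_\kappa$ is polynomial on objects, then the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ admits a transport;
\item $T$ is flexible;
\item $T$ is strongly flexible;
\item $T$ is pie-presentable.
\end{enumerate}
\end{Theorem}
\begin{proof}
Such a $T$ preserves functors which are surjective on objects, and also those which are bijective on objects. So (iii) $\Leftrightarrow$ (iv) by Theorem~\ref{thm:discrete}. We have (iii) $\Rightarrow$ (ii) since $p \colon T' \to T$ is a pointwise surjective equivalence.

For (ii) $\Rightarrow$ (iii), let $r \colon R \to T$ be a pointwise surjective equivalence. The functor $X \mapsto \ob TX$ is a coproduct of representables, so by the Yoneda lemma $\ob r$ has a natural section. By $(\ast)$ this extends to a $2$-natural section of $r$. Thus $r$ is a surjective equivalence of endo-$2$-functors, and by flexibility it has a section in $\Mnd_\kappa$.

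The implication (ii) $\Rightarrow$ (i) is the argument of~\cite{KL}. An adjoint equivalence carries an algebra structure $a$ on $A$ to a pseudoalgebra structure on $B$, with action $e \circ a \circ Td$ and with constraints built from the unit and counit. This is functorial for the morphisms above, and returns $a$ at an identity equivalence. Restricting along a section of $p$ gives a transport.

For (i) $\Rightarrow$ (ii) we use Power's strictification~\cite{P}. Given a pseudoalgebra $B$ with action $b$, factorise $b$ as a functor $l \colon TB \to B^s$ bijective on objects, followed by a fully faithful $m \colon B^s \to B$. Since $Tl$ is bijective on objects, there is a unique pair consisting of a functor $a \colon TB^s \to B^s$ with $a \circ Tl = l \circ \mu_B$ and an isomorphism $b \circ Tm \cong m \circ a$ which restricts along $Tl$ to the associativity constraint. Power shows that $a$ is a strict algebra structure. The unit constraint $m \circ l\eta \cong 1$ is the counit of a unique adjoint equivalence $m \colon B^s \rightleftarrows B \colon l\eta$.

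By the uniqueness at each step, a strict morphism of pseudoalgebras induces a morphism between these adjoint equivalences. So a transport yields a functor $G$ from $T'$-algebras to $T$-algebras which commutes with the forgetful functors. If $B$ is strict, then $m$ is an algebra morphism, and $(m,1_B)$ is a morphism from the above adjoint equivalence to the identity equivalence on $B$. Hence $1_B$ is an algebra morphism $GB \to B$, which is to say that $GB = B$. It follows that $G$ is induced by a morphism $s \colon T \to T'$ of ordinary monads with $ps = 1$. By $(\ast)$ this $s$ is $2$-natural, and so $T$ is flexible.
\end{proof}

\end{document}
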